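\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathscr{H}^{n-1}}
\newcommand{\FF}{{\boldsymbol F}}
\newcommand{\GG}{{\boldsymbol G}}
\newcommand{\DM}{\mathcal{DM}^{\infty}}
\newcommand{\dr}{{\rm d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\dist}{dist}
\newcommand{\res}{\mathbin{\vrule height 1.5ex depth 0pt width .12ex\vrule height .12ex depth 0pt width 1.2ex}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Interior Approximation of Rough Sets]{Interior Approximation of Rough Sets\\ by Convex Combinations of Mollifications}
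\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Li, and Torres proved that a bounded set $\Omega\subset\R^n$ is the $L^1$ limit of smooth sets $E_k\Subset\Omega$ with bounded perimeters exactly when
\[
\Hn(\partial\Omega\setminus\Omega^0)<\infty,
\]
where $\Omega^0$ is the set of points at which $\Omega$ has density zero. We give a short elementary proof of this theorem. The boundary points of density zero, which earlier proofs treat by a delicate covering, are handled by one application of Mazur's lemma. The proof does not use the reduced boundary, the structure theorems of De Giorgi and Federer, Federer's criterion for finite perimeter, or Besicovitch's covering theorem. As applications, we obtain short proofs of the extension theorem and of the Gauss-Green formula up to the boundary for bounded divergence-measure fields.
\end{abstract}

\maketitle

\section{Introduction}

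This paper deals with the question of which bounded sets $\Omega\subset\R^n$ can be exhausted from inside by smooth sets whose perimeters stay bounded. The answer is the main theorem of Chen-Li-Torres \cite[Theorem 3.1]{CLT}: such an exhaustion exists precisely when
\begin{equation}\label{cond}
\Hn(\Gamma)<\infty,\qquad\text{where }\ \Gamma:=\partial\Omega\setminus\Omega^0
\end{equation}
and $\Omega^0$ is the set of points of density zero for $\Omega$. Condition \eqref{cond} allows cracks of finite area. It places no restriction on $\partial\Omega\cap\Omega^0$, which may have positive Lebesgue measure. The approximating sets must nevertheless stay away from this part of the boundary, and this is the main difficulty. Our purpose is to give a simpler proof of the theorem in its full generality; see Theorem \ref{main}.

The classical smooth approximations of a set of finite perimeter are the superlevel sets of the mollifications $\chi_\Omega*\rho_\epsilon$. In general they are not contained in $\Omega$. Chen-Torres-Ziemer \cite[Theorem 8.2]{CTZ} showed that suitable levels are compactly contained in $\Omega$ if the density ratios of $\Omega$ at boundary points stay below one, uniformly in the point and in the small radius. Schmidt \cite{Schmidt} obtained interior approximations with converging perimeters when $\Hn(\partial\Omega)=P(\Omega)$, by covering the boundary with flat cylinders. Related ideas appear in the work of De Giorgi-Colombini-Piccinini \cite{DCP} on thin obstacles, and in Lahti \cite[Proposition 3.19]{Lahti}, where capacitary methods are used to approximate $BV$ functions with zero boundary values by compactly supported Lipschitz functions.

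Under \eqref{cond} alone, the construction in \cite{CLT} runs as follows. Federer's criterion shows that $\Omega$ has finite perimeter. For small balls $B$ centered on $\partial\Omega\cap\Omega^0$, the area of $\partial B$ inside $\Omega$ is estimated by the Gauss-Green formula on $\Omega\cap B$ and the relative isoperimetric inequality. These estimates are summed by Besicovitch's theorem. The selected balls are removed from $\Omega$ together with a cover of $\Gamma$, the perimeter and the lost volume are estimated, and the remaining set is smoothed. Gui-Hu-Li \cite{GHL} combined this construction with Schmidt's cylinders to obtain sharper perimeter bounds. These are the only proofs known to us.

We keep one ingredient of this construction, the removal of a cover of $\Gamma$. What remains is a set $A$ that has density zero at \emph{every} point of the compact set $\partial\Omega$. Hence the mollifications of $\chi_A$ tend to zero pointwise on $\partial\Omega$, and by Mazur's lemma some convex combination of them is \emph{uniformly} small there. The bound $\int|\nabla v|\,\dr x\le P(A)$ survives convex combinations. A level set of this one function is therefore the required set, and it is already smooth. In other words, the uniformity assumed in \cite{CTZ} can be produced by averaging over scales. We have not seen this use of Mazur's lemma elsewhere.

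Two further short arguments make the proof independent of the structure theory of sets of finite perimeter. First, by sliding a set until it meets the boundary, we show that the ray in a fixed direction from almost any point of $\Omega$ first meets $\partial\Omega$ in $\Gamma$. This gives $P(\Omega)<\infty$ and replaces Federer's criterion \cite[4.5.11]{Federer}, whose much longer proof also works along lines. Second, for the necessity of \eqref{cond} we use Gustin's boxing argument \cite{Gustin}, as is done in \cite{CLT}, and then apply it once more to the tails of the resulting cover. This device, familiar from the study of exceptional sets of Sobolev functions, replaces Federer's theorem on the measure-theoretic boundary.

The same functions serve as cutoffs for divergence-measure fields. With them, the extension theorem \cite[Theorem 4.2]{CLT} takes one integration by parts. The Gauss-Green formula up to the boundary \cite[Theorem 5.2]{CLT} then follows without approximating the field and without a continuity theorem for traces.

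The plan of the paper is as follows. In \S\,2, we fix the notation and list the tools. The entire proof of the approximation theorem is in \S\,3. The extension theorem is derived in \S\,4, and the Gauss-Green formula in \S\,5. In \S\,6, we recover the upper bound of \cite{GHL} and show that every bounded extension domain satisfies \eqref{cond}.

\section{Notation and Basic Tools}

Sets whose volume or perimeter is considered are Lebesgue measurable. We write $|A|$ for the volume of $A$, $\omega_n$ for that of the unit ball, and $a\lesssim_n b$ if $a\le C(n)b$. Set
\[
\theta_A(x,r):=\frac{|A\cap B_r(x)|}{\omega_nr^n},\qquad
A^\alpha:=\{x\in\R^n:\ \lim_{r\to0}\theta_A(x,r)=\alpha\}.
\]
A smooth set is an open set with smooth boundary, and $E\Subset\Omega$ means that $\overline E$ is a compact subset of the interior $\intr\Omega$. The standard radial mollifier supported in $\overline{B_\epsilon(0)}$ is denoted by $\rho_\epsilon$, so that $\chi_A*\rho_\epsilon\to\alpha$ pointwise on $A^\alpha$. The perimeter is defined distributionally: $P(A;V):=|D\chi_A|(V)$ and $P(A):=P(A;\R^n)$.

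We need only the first properties of the perimeter (see \cite{AFP,Maggi}). It is lower semicontinuous under $L^1_{\rm loc}$ convergence, and both $P(A\cup A')$ and $P(A\setminus A')$ are at most $P(A)+P(A')$. In particular, for countably many balls,
\begin{equation}\label{union}
P\Big(\bigcup_iB_{r_i}(x_i)\Big)\le n\omega_n\sum_ir_i^{n-1}.
\end{equation}
Mollification does not increase the total variation:
\begin{equation}\label{moll}
\int_{\R^n}|\nabla(\chi_A*\rho_\epsilon)|\,\dr x\le P(A).
\end{equation}
The Poincar\'e inequality on a ball, applied to $\chi_A$, gives
\begin{equation}\label{poinc}
\theta_A(x,r)\,r^{n-1}\lesssim_nP(A;B_r(x))\qquad\text{if }\theta_A(x,r)\le\tfrac12.
\end{equation}
By the definition of Hausdorff measure, if $\Hn(S)<\infty$ and $\delta>0$, there are countably many open balls with
\begin{equation}\label{cover}
S\subset\bigcup_iB_{r_i}(x_i),\qquad x_i\in S,\qquad r_i<\delta,\qquad\sum_ir_i^{n-1}\lesssim_n\Hn(S)+\delta.
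\end{equation}
We also use the Lebesgue density theorem, the $5r$-covering lemma, Sard's theorem, the coarea formula for smooth functions, and the following classical case of Mazur's lemma \cite{Mazur}.

\begin{lemma}\label{mazur}
Let $K\subset\R^n$ be compact, and let $f_j\in C(K)$ be uniformly bounded and converge pointwise to zero. For every $\epsilon>0$, some finite convex combination $f$ of the $f_j$ satisfies $|f|<\epsilon$ on $K$.
\end{lemma}

\begin{proof}
Otherwise the convex hull of the $f_j$ misses the open $\epsilon$-ball of $C(K)$. The Hahn-Banach and Riesz theorems then give a finite signed measure $\sigma$ on $K$ with $\inf_j\int f_j\,\dr\sigma>0$. This contradicts dominated convergence.
\end{proof}

\section{Interior Approximation with Bounded Perimeters}

In this section, we prove the theorem of Chen-Li-Torres using only the tools in \S\,2. The set $\Omega$ is not assumed to be open or to have finite perimeter.

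\begin{theorem}\label{main}
Let $\Omega\subset\R^n$ be bounded with $|\Omega|>0$, and let $\Gamma=\partial\Omega\setminus\Omega^0$. The following are equivalent{\rm :}
\begin{enumerate}
\item[\rm(i)] There are smooth sets $E_k\Subset\Omega$ with $|\Omega\setminus E_k|\to0$ and $\sup_kP(E_k)<\infty$.
\item[\rm(ii)] $\Hn(\Gamma)<\infty$.
\end{enumerate}
In this case, the sets can be chosen so that $P(E_k)\lesssim_n\Hn(\Gamma)$.
\end{theorem}

\begin{proof}
Steps 1--2 show that (i) implies (ii), and Steps 3--4 show the converse.

\smallskip
1. \emph{The boxing estimate.} Let $A$ have finite volume and finite perimeter. For $0<t\le\frac12$, set
\[
D_t(A):=\{x:\ \limsup_{r\to0}\theta_A(x,r)>t\}.
\]
If $x\in D_t(A)$, the continuous function $\theta_A(x,\cdot)$ takes the value $t$ at some radius $r$, since it vanishes at infinity. Then $t\omega_nr^n\le|A|$ and, by \eqref{poinc}, $t\,r^{n-1}\lesssim_nP(A;B_r(x))$. By the $5r$-covering lemma, $D_t(A)$ is covered by countably many balls whose radii satisfy
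\begin{equation}\label{box}
r_i\lesssim_n(|A|/t)^{1/n},\qquad\sum_ir_i^{n-1}\lesssim_nP(A)/t.
\end{equation}

Let $K_1,K_2,\dots$ be the closures of the balls obtained for $t=\frac12$. They cover almost all of $A$, by the density theorem. The tails $T_N:=\bigcup_{i>N}K_i$ satisfy $|T_N|\to0$ and, by \eqref{union}, $P(T_N)\to0$. A point outside $T_0$ has a neighborhood that misses $K_1,\dots,K_N$, and in that neighborhood $A\subset T_N$ up to a null set. Thus
\[
D_t(A)\setminus T_0\subset D_t(T_N)\qquad\text{for all $t$ and $N$}.
\]
Applying \eqref{box} to $T_N$ and letting $N\to\infty$, we find that $\Hn(D_t(A)\setminus T_0)=0$. Hence the balls $K_i$ cover $\Hn$-almost all of $\R^n\setminus A^0=\bigcup_{m\ge2}D_{1/m}(A)$, so that
\begin{equation}\label{box2}
\Hn_\delta(\R^n\setminus A^0)\lesssim_nP(A)\qquad\text{whenever }\delta>C(n)|A|^{1/n}.
\end{equation}

\smallskip
2. \emph{Necessity.} Assume (i), and put $M:=\sup_kP(E_k)$ and $A_k:=\Omega\setminus E_k$. Lower semicontinuity gives $P(\Omega)\le M$, so $P(A_k)\le2M$. Since $A_k$ coincides with $\Omega$ near $\partial\Omega$, we have $\Gamma\subset\R^n\setminus A_k^0$. For each $\delta>0$, estimate \eqref{box2} with $k$ large gives $\Hn_\delta(\Gamma)\lesssim_nM$. This proves (ii).

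\smallskip
3. \emph{Finite perimeter.} From now on, assume (ii). The set $\Omega\setminus\intr\Omega$ lies in $\Gamma\cup(\Omega\cap\Omega^0)$, so
\begin{equation}\label{null}
|\Omega\setminus\intr\Omega|=0.
\end{equation}
Fix a unit vector $e$. For $x\in\intr\Omega$, define the exit time and the exit point by
\[
\tau(x):=\min\{s>0:\ x+se\notin\intr\Omega\},\qquad p(x):=x+\tau(x)e\in\partial\Omega.
\]
The function $\tau$ is positive and lower semicontinuous. We claim that $p(x)\in\Gamma$ for almost every $x$. If $p(x)\in\Omega^0$, then $x$ belongs to one of the Borel sets
\[
N_m:=\big\{x\in\intr\Omega:\ |\Omega\cap B_{3r}(p(x))|\le\tfrac12\omega_nr^n\ \text{ for all }0<r<\tfrac1m\big\}.
\]
Let $B$ be a ball of radius $r<\frac1m$ such that $Z:=N_m\cap B$ is nonempty. We slide $Z$ in the direction $e$ until it is about to leave $\Omega$. Choose $z\in Z$ with $\tau(z)<\inf_Z\tau+r$, and let $s:=\max\{\tau(z)-r,0\}$. Every $x\in Z$ satisfies $s<\tau(x)$ and $|x+se-p(z)|\le|x-z|+r<3r$. Therefore
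\[
Z+se\subset\Omega\cap B_{3r}(p(z)),
\]
and $|Z|\le\frac12|B|$ because $z\in N_m$. Thus $N_m$ has no point of density one, so $|N_m|=0$. The claim follows.

Let $h>0$. By \eqref{null} and the claim, almost every $x\in\Omega$ with $x+he\notin\Omega$ lies in $\Gamma-[0,h]e$. Cover $\Gamma$ as in \eqref{cover}. Since $|B_{r_i}(x_i)-[0,h]e|\lesssim_n(h+\delta)r_i^{n-1}$, summing and letting $\delta\to0$ gives
\[
\int_{\R^n}|\chi_\Omega(x+he)-\chi_\Omega(x)|\,\dr x=2|\Omega\setminus(\Omega-he)|\lesssim_nh\,\Hn(\Gamma).
\]
Dividing by $h$ and letting $h\to0$, we get $|\int_\Omega\partial_e\phi\,\dr x|\lesssim_n\Hn(\Gamma)\|\phi\|_\infty$ for all $\phi\in C_c^1(\R^n)$. As $e$ is arbitrary,
\begin{equation}\label{per}
P(\Omega)\lesssim_n\Hn(\Gamma).
\end{equation}
In particular $\Hn(\Gamma)>0$, since $0<|\Omega|<\infty$.

\smallskip
4. \emph{The approximating sets.} Let $0<\delta\le\Hn(\Gamma)$. Let $U$ be the union of the open balls in \eqref{cover} for $S=\Gamma$, and set
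\[
A:=\Omega\setminus U,\qquad u_j:=\chi_A*\rho_{\delta/j}\quad(j\ge1),\qquad
\Omega_\delta:=\{x\in\Omega:\ \dist(x,\partial\Omega)>2\delta\}.
\]
By \eqref{union} and \eqref{per}, $P(A)\le P(\Omega)+P(U)\lesssim_n\Hn(\Gamma)$. If $x\in\Omega_\delta$, then $B_\delta(x)\subset A$, so $u_j(x)=1$ for all $j$.

Each point of $\partial\Omega$ lies in $\Omega^0$ or in the open set $U$. In both cases it lies in $A^0$. Hence $u_j\to0$ at every point of $\partial\Omega$. Lemma \ref{mazur} and \eqref{moll} give a finite convex combination $v_\delta\in C_c^\infty(\R^n;[0,1])$ of the $u_j$ with
\begin{equation}\label{v}
v_\delta<\tfrac12\ \text{ on }\partial\Omega,\qquad v_\delta=1\ \text{ on }\Omega_\delta,\qquad
\int_{\R^n}|\nabla v_\delta|\,\dr x\le P(A)\lesssim_n\Hn(\Gamma).
\end{equation}
By the coarea formula and Sard's theorem, $v_\delta$ has a regular value $t\in(\frac12,1)$ such that $\Hn(\{v_\delta=t\})\le2P(A)$. Define
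\[
E_\delta:=\Omega\cap\{v_\delta>t\}.
\]
The compact set $\{v_\delta\ge t\}$ misses $\partial\Omega$. Therefore $E_\delta\Subset\Omega$, and $E_\delta$ is open with smooth boundary $\Omega\cap\{v_\delta=t\}$. In particular, $P(E_\delta)\lesssim_n\Hn(\Gamma)$. Finally, $E_\delta$ contains $\Omega_\delta$, which increases to $\intr\Omega$ as $\delta\to0$. By \eqref{null}, $|\Omega\setminus E_\delta|\to0$.
\end{proof}

\begin{remark}
Step {\rm 3} and the second paragraph of Step {\rm 1} serve only to replace the two theorems of Federer that are quoted without proof in {\rm\cite{CLT}}. If those theorems are granted, Step {\rm 4} and Lemma {\rm\ref{mazur}} are the whole proof of sufficiency.
\end{remark}

\begin{remark}
For necessity, it is enough that the smooth sets satisfy $E_k\subset\Omega$. In that case $\Gamma\subset\partial E_k\cup(\R^n\setminus A_k^0)$ in Step {\rm 2}, and $\Hn(\partial E_k)\le M$.
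\end{remark}

\section{Extension of Bounded Divergence-Measure Fields}

In this section, we use the functions $v_\delta$ as cutoffs. For an open set $\Omega$, the space $\DM(\Omega)$ consists of the fields $\FF\in L^\infty(\Omega;\R^n)$ whose distributional divergence is a finite measure on $\Omega$. We write $\tilde\FF$ for the extension of $\FF$ by zero.

\begin{definition}
Following {\rm\cite{CLT}}, we call $\Omega$ an extension domain if $\tilde\FF\in\DM(\R^n)$ for every $\FF\in\DM(\Omega)$.
\end{definition}

\begin{theorem}\label{ext}
Every bounded open set satisfying \eqref{cond} is an extension domain, and
\[
|\dv\tilde\FF|(\R^n)\le|\dv\FF|(\Omega)+C(n)\|\FF\|_\infty\Hn(\Gamma).
\]
\end{theorem}

\begin{proof}
Fix a smooth $\psi:[0,1]\to[0,1]$ that vanishes on $[0,\frac12]$ and has $\psi(1)=1$. By \eqref{v}, the functions $\eta_\delta:=\chi_\Omega\,\psi(v_\delta)$ belong to $C_c^\infty(\Omega)$, tend to one in $\Omega$, and satisfy $\|\nabla\eta_\delta\|_{L^1}\lesssim_n\Hn(\Gamma)$. For $\phi\in C_c^1(\R^n)$ with $|\phi|\le1$,
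\begin{align*}
\Big|\int_\Omega\eta_\delta\,\FF\cdot\nabla\phi\,\dr x\Big|
&=\Big|\int_\Omega\eta_\delta\phi\,\dr\dv\FF+\int_\Omega\phi\,\FF\cdot\nabla\eta_\delta\,\dr x\Big|\\
&\le|\dv\FF|(\Omega)+C(n)\|\FF\|_\infty\Hn(\Gamma).
\end{align*}
Let $\delta\to0$ and take the supremum over $\phi$.
\end{proof}

\section{The Gauss-Green Formula up to the Boundary}

The description of the normal trace involves the reduced boundary $\partial^*\Omega$, so we now recall two standard results on a bounded set $\Omega$ of finite perimeter. By the theorems of De Giorgi and Federer \cite[Theorems 3.59 and 3.61]{AFP},
\begin{equation}\label{DF}
|D\chi_\Omega|=\Hn\res\partial^*\Omega,\qquad\partial^*\Omega\subset\Omega^{1/2},\qquad
\Hn\big(\R^n\setminus(\Omega^0\cup\Omega^1\cup\partial^*\Omega)\big)=0.
\end{equation}
By the product rule of Chen-Frid \cite[Theorem 3.1]{CF}, every $\GG\in\DM(\R^n)$ satisfies
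\begin{equation}\label{prod}
\dv(\chi_\Omega\GG)=\chi_\Omega^*\dv\GG+\overline{\GG\cdot D\chi_\Omega}.
\end{equation}
Here $\chi_\Omega^*=\alpha$ on $\Omega^\alpha$. The last term is the weak-star limit of $\GG\cdot\nabla(\chi_\Omega*\rho_\epsilon)$. It is absolutely continuous with respect to $|D\chi_\Omega|$, and hence concentrated on $\partial^*\Omega$.

\begin{theorem}\label{GG}
Let $\Omega$ be a bounded open set satisfying \eqref{cond}, and let $\FF\in\DM(\Omega)$. There is $g\in L^\infty(\Gamma;\Hn)$, with $\|g\|_\infty\lesssim_n\|\FF\|_\infty$, such that
\begin{equation}\label{gg}
\int_\Omega\phi\,\dr\dv\FF+\int_\Omega\FF\cdot\nabla\phi\,\dr x=\int_\Gamma\phi\,g\,\dr\Hn
\qquad\text{for all }\phi\in C_c^1(\R^n).
\end{equation}
Moreover,
\begin{equation}\label{trace}
g\,\Hn\res\Gamma=-\dv\tilde\FF\res\big((\partial\Omega\cap\Omega^1)\cup\partial^*\Omega\big)
=-\dv\tilde\FF\res(\partial\Omega\cap\Omega^1)-2\,\overline{\tilde\FF\cdot D\chi_\Omega}.
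\end{equation}
\end{theorem}

\begin{proof}
By Theorem \ref{ext}, $\lambda:=\dv\tilde\FF$ is a finite measure. It equals $\dv\FF$ in $\Omega$ and vanishes outside $\overline\Omega$. The left side of \eqref{gg} is therefore $-\int_{\partial\Omega}\phi\,\dr\lambda$.

We next recall the proof of the known bound (cf.\ \cite{CF,Silhavy})
\begin{equation}\label{ac}
|\lambda|\le C(n)\|\FF\|_\infty\,\Hn.
\end{equation}
Let $S$ be compact with $\Hn(S)<\infty$, and take a finite subcover in \eqref{cover}. Choose $\zeta_i\in C_c^\infty(B_{2r_i}(x_i);[0,1])$ equal to one on $B_{r_i}(x_i)$ with $|\nabla\zeta_i|\le2/r_i$, and set $\zeta:=1-\prod_i(1-\zeta_i)$. Then
\[
\Big|\int\zeta\,\dr\lambda\Big|\le\|\FF\|_\infty\sum_i\|\nabla\zeta_i\|_{L^1}\lesssim_n\|\FF\|_\infty\big(\Hn(S)+\delta\big).
\]
As $\delta\to0$, $\zeta\to\chi_S$ pointwise, so $|\lambda(S)|\lesssim_n\|\FF\|_\infty\Hn(S)$. The Hahn decomposition and inner regularity give \eqref{ac}.

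By \eqref{per}, we may apply \eqref{prod} to $\tilde\FF=\chi_\Omega\tilde\FF$. This gives $(1-\chi_\Omega^*)\lambda=\overline{\tilde\FF\cdot D\chi_\Omega}$, whence
\[
\lambda\res\Omega^0=0,\qquad\lambda\res\partial^*\Omega=2\,\overline{\tilde\FF\cdot D\chi_\Omega}.
\]
Thus $\lambda\res\partial\Omega=\lambda\res\Gamma$. By \eqref{ac}, $-\lambda\res\Gamma$ has a density $g$ with respect to the finite measure $\Hn\res\Gamma$, and $|g|\lesssim_n\|\FF\|_\infty$. This proves \eqref{gg}. Formula \eqref{trace} follows from the last display and \eqref{DF}.
\end{proof}

\section{Further Applications and Remarks}

The two results of this section are not used above.

\subsection{A sharper perimeter bound}
A small change in Step 4 gives the upper bound of Gui-Hu-Li \cite{GHL}, without any covering by cylinders.

\begin{proposition}
Under \eqref{cond}, the sets in Theorem {\rm\ref{main}(i)} can be chosen so that
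\[
\limsup_{k\to\infty}P(E_k)\le P(\Omega)+C(n)\Hn(\partial\Omega\cap\Omega^1).
\]
\end{proposition}

\begin{proof}
Define $A$ and $u_j$ as in Step 4, but cover only $S:=\partial\Omega\setminus(\Omega^0\cup\Omega^{1/2})$. By \eqref{DF},
\[
P(A)\le P(\Omega)+C(n)\big(\Hn(\partial\Omega\cap\Omega^1)+\delta\big).
\]
Now $(u_j-\frac12)^+\to0$ on $\partial\Omega$. Lemma \ref{mazur} gives convex combinations $w_m$ of $\{u_j\}_{j\ge m}$ with $w_m<\frac12+\frac1m$ on $\partial\Omega$. Since $w_m\to\chi_A$ in $L^1$, we have $\liminf_mP(\{w_m>t\})\ge P(A)$ for all $t\in(0,1)$. Equality holds for almost every $t$, by the coarea formula, \eqref{moll}, and Fatou's lemma. Fix such a $t>\frac12$ that is a regular value of every $w_m$. For a suitable large $m$, the set $\Omega\cap\{w_m>t\}$ is smooth, is compactly contained in $\Omega$, contains $\Omega_\delta$, and has perimeter at most $P(A)+\delta$. Let $\delta\to0$.
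\end{proof}

\subsection{General extension domains}
The Gauss-Green formula of \cite{CLT} is also stated, with an integrable trace, for bounded extension domains of finite perimeter. Theorem \ref{GG} covers this case too, because of the following converse of Theorem \ref{ext}, which was posed as a question in \cite[\S\,7]{CLT}.

We use two classical facts. By Frostman's lemma \cite[Theorem 8.8]{Mattila}, every bounded Borel set $T$ carries a finite measure $\sigma\ge0$ such that $\sigma(B_r(x))\le r^{n-1}$ for all balls and $\Hn_\infty(T)\lesssim_n\sigma(T)$. By the inequality of Meyers-Ziemer \cite{MZ}, such a measure satisfies $\int|\phi|\,\dr\sigma\lesssim_n\int|\nabla\phi|\,\dr x$ for all $\phi\in C_c^\infty(\R^n)$. The passage from this inequality to a bounded field is as in Phuc-Torres \cite{PT}.

\begin{proposition}
Every bounded open extension domain satisfies \eqref{cond}.
\end{proposition}

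\begin{proof}
By the uniform boundedness principle, there is $M$ such that $|\dv\tilde\FF|(\R^n)\le M\|\FF\|_\infty$ for all bounded divergence-free fields $\FF$ on $\Omega$. If $n=1$, the characteristic function of $N$ components with disjoint closures gives $2N\le M$. Hence $\Omega$ has finitely many components, and $\partial\Omega$ is finite.

Let $n\ge2$. Constant fields show that $P(\Omega)<\infty$. By \eqref{DF}, it remains to bound the measure of $S:=\partial\Omega\cap\Omega^1$. Partition $\R^n$ into half-open cubes $Q$ of diameter $\delta$, and take a Frostman measure $\sigma_Q$ on each $S\cap Q$. It has no atoms, so there is a Borel function $s_Q$ with values $\pm1$ and $\int s_Q\,\dr\sigma_Q=0$. Set $\sigma:=\sum_Qs_Q\sigma_Q$.

For $\phi\in C_c^\infty(\R^n)$, let $c_Q$ be its mean over the doubled cube $2Q$. Apply the Meyers-Ziemer inequality to $\phi-c_Q$ times a standard cutoff that equals one on $Q$ and is supported in $2Q$. Together with the Poincar\'e inequality, this gives
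\[
\Big|\int\phi\,\dr\sigma\Big|\le\sum_Q\int|\phi-c_Q|\,\dr\sigma_Q
\lesssim_n\sum_Q\int_{2Q}|\nabla\phi|\,\dr x\lesssim_n\int_{\R^n}|\nabla\phi|\,\dr x.
\]
By the Hahn-Banach theorem, $\sigma=\dv\GG$ for some field with $\|\GG\|_\infty\lesssim_n1$. This field is divergence-free in $\Omega$, and \eqref{prod} shows that $\dv(\chi_\Omega\GG)\res\Omega^1=\sigma$. Therefore
\[
\Hn_\delta(S)\le\sum_Q\Hn_\infty(S\cap Q)\lesssim_n|\sigma|(\R^n)\lesssim_nM.
\]
Letting $\delta\to0$ finishes the proof.
\end{proof}

\end{document}
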